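# Realizing well-founded posets in the reflection ordering from a weakly compact cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Witzany proved that if $V=L[\vec{\mathcal U}]$ and $o^{\mathcal U}(\kappa)=\kappa^{++}$, then any well-founded poset of size at most $\kappa^+$ is realized, in some generic extension, by the reflection ordering of stationary subsets of $\kappa$. We give a short, self-contained proof that uses neither measures nor inner models. It needs only GCH and the weak compactness of $\kappa$, which is optimal in consistency strength.

## 1. Introduction

Let $\kappa$ be inaccessible. Write $\mathrm{Reg}$, $\mathrm{In}$ and $\mathrm{Sing}$ for the sets of regular cardinals, inaccessible cardinals and singular ordinals below $\kappa$. For $S\subseteq\kappa$, let $\mathrm{Tr}(S)$ be the set of $\alpha<\kappa$ of uncountable cofinality in which $S\cap\alpha$ is stationary. The *reflection ordering* of stationary sets is given by

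$$S<T\iff T\setminus \mathrm{Tr}(S)\text{ is nonstationary}.$$

It is well-founded [J84]. Following [W95], a well-founded poset $P$ is *realized* at $\kappa$ if there is a maximal antichain $\langle X_p : p\in P\rangle$ in $\mathcal P(\mathrm{Reg})/\mathrm{NS}$ such that, for all stationary $S\subseteq X_p$ and $T\subseteq X_q$,

$$S<T\iff p<_Pq.$$

The case of a well-ordering belongs to the study of Full Reflection. It was treated with indescribable cardinals in [JS93], with coherent sequences of measures in [JW94], and with a single measure in [GW96]. Witzany [W95] realized every well-founded poset of size at most $\kappa^+$. He obtains a Laver function in $L[\vec{\mathcal U}]$ from the comparison lemma, uses it to represent $P$ by a system of measures, and separates these measures by an estimate on repeat points. He then applies the forcing of [JW94].

We replace the measures by the following notion. A *statement* is a pair $\sigma=(\varphi,A)$, where $\varphi$ is a $\Sigma^1_2$ sentence and $A\subseteq V_\kappa$. It *holds at* an inaccessible $\lambda\le\kappa$ if $(V_\lambda,\in,A\cap V_\lambda)\models\varphi$. A *club iteration* is a ${<}\kappa$-support iteration in which every step adds a club disjoint from a subset of $\mathrm{In}$ (details are in section 2). It is *short* if it has at most $\kappa$ steps. Call $X\subseteq\mathrm{In}$ *rich* if every statement that holds at $\kappa$ in some extension by a short club iteration holds at some $\lambda\in X$.

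Section 2 shows that rich sets suffice.

**Theorem 1.** *Let $\kappa$ be inaccessible with $2^\kappa=\kappa^+$, and let $P$ be a nonempty well-founded poset. Let $X_p$ $(p\in P)$ be rich sets with pairwise bounded intersections. Then a club iteration of length $\kappa^+$ forces the following.*

1. *$\langle X_p:p\in P\rangle$ is a maximal antichain of stationary subsets of $\mathrm{Reg}$.*
2. *Let $S\subseteq\mathrm{Reg}$ and $q\in P$. If $S\cap X_p$ is stationary for some $p<_Pq$, then $S<X_q$. Otherwise $\mathrm{Tr}(S)\cap X_q$ is nonstationary.*
3. *$S<\mathrm{Reg}$ for every stationary $S\subseteq \mathrm{Sing}$.*

*In particular, $P$ is realized at $\kappa$.*

Section 3 produces the rich sets.

**Theorem 2.** *Assume GCH and let $\kappa$ be weakly compact. In a generic extension preserving cofinalities and GCH, there are $\kappa^+$ rich sets with pairwise bounded intersections.*

**Corollary.** *Assume GCH and let $\kappa$ be weakly compact. Every well-founded poset of size at most $\kappa^+$ is realized at $\kappa$ in a generic extension preserving cardinals, cofinalities and GCH.*

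The hypothesis holds if $V=L[\vec{\mathcal U}]$ and $o^{\mathcal U}(\kappa)=\kappa^{++}$, so this contains the main theorem of [W95]. It also contains Theorem 1 of that paper.

The closest earlier argument is that of Jech and Shelah [JS93], which builds on Magidor [M82]. From it we take the two-part shape of the forcing, the definition of null sets by reflection of second-order statements, the commutation of two iterations, and the master condition. The preparation uses Hamkins's lottery method [H00]; as we recall it, a generic choice of this kind also appears in [GW96]. Our "valid" statements are the "forceably necessary" ones of [H03], taken relative to a class of iterations. Lemma 2.2(b) is the directedness argument familiar from [HL08].

The simplification comes from the preparation. In [JS93], [JW94] and [W95], its stage $\lambda$ is a complete copy of the construction, of length $\lambda^+$. The filters used at $\kappa$ must then themselves reflect, which calls for stronger hypotheses as the rank grows. Here stage $\lambda$ is one generically chosen iteration of size $\lambda$. The poset $P$ plays no part in it, and $\Sigma^1_2$ statements suffice at every rank. Unlike those constructions, ours does not prescribe the reflection ordering at cardinals below $\kappa$.

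## 2. The main iteration

We first fix a concrete form for club iterations.

**Definition.** A *club iteration* $R$ is given by a well-ordered set $(I,\prec)$ and, for each $i\in I$, an $R_i$-name $\dot T_i$ for a subset of $\mathrm{In}$. Here $R_i$ is the iteration along $\{k:k\prec i\}$. A condition is a function $s$ with domain in $[I]^{<\kappa}$ such that each $s(i)$ is a nonempty closed bounded subset of $\kappa$ and

$$s|i\Vdash_{R_i}s(i)\cap\dot T_i=\emptyset,$$

where $s|i$ is the restriction of $s$ to $\{k:k\prec i\}$. Conditions are extended by enlarging the domain and end-extending coordinates. We say that $R$ *kills* the sets $T_i$.

If $R$ is short we may take $I\subseteq\kappa$, so that $R\subseteq V_\kappa$. For a generic filter $H$, we write $H_i=H\cap R_i$.

**Lemma 2.1.** *Let $R$ be a club iteration.*

(a) *For every $\gamma<\kappa$, $R$ has a dense subset closed under descending sequences of length at most $\gamma$. So $R$ adds no sequences of ordinals of length ${<}\kappa$. It makes each $T_i$ nonstationary.*

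(b) *$R$ is $\kappa^+$-c.c.*

(c) *A final segment of $R$ is a club iteration over the extension by the preceding steps. A two-step iteration of club iterations is equivalent to their concatenation, and so is a ${<}\kappa$-support product.*

(d) *If $R$ is short, it preserves stationary subsets of $\mathrm{Sing}$.*

*Proof.* (a) A large successor ordinal can be added to any coordinates of a condition, old or new. Hence step $i$ adds a club disjoint from $T_i$, and the set

$$D_\gamma=\{s:\max s(i)>\gamma\text{ for all }i\in\operatorname{dom}s\}$$

is dense. Given a descending sequence in $D_\gamma$ of length at most $\gamma$, take coordinatewise unions and add their suprema. Each new supremum exceeds $\gamma$ and has cofinality at most $\gamma$, so it is not in $\mathrm{In}$. By induction along $\prec$, the result is a condition.

(b) If two conditions agree on their common domain, their union extends both. Apply the $\Delta$-system lemma.

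(c) If $t\le s|i$ in $R_i$, then replacing $s|i$ by $t$ in $s$ gives a condition. So $R_i$ is a complete suborder of $R$. By (a), in a two-step iteration the pairs whose second coordinate is a ground model function are dense. By induction on the length, these pairs are exactly the conditions of the concatenation. Also by (a), the names $\dot T_i$ define the same poset after forcing with another club iteration. So a product is the concatenation of its factors.

(d) Let $S\subseteq\mathrm{Sing}$ be stationary, let $s_0\in R$, and let $\dot C$ name a club. By Fodor's lemma we may assume that all points of $S$ have the same cofinality $\gamma$. Choose $\lambda\in S$ with $s_0\in V_\lambda$ such that, for every $\xi<\lambda$, each $s\in R\cap V_\lambda$ has an extension in $D_\gamma\cap V_\lambda$ forcing a point of $(\xi,\lambda)$ into $\dot C$. Build a descending $\gamma$-sequence of such conditions below $s_0$, with $\xi$ tending to $\lambda$. At limit steps the lower bound from (a) lies in $V_\lambda$, since $\operatorname{cf}\lambda=\gamma$. A lower bound of the whole sequence forces $\lambda\in\dot C$. ∎

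By (a), club iterations change neither $V_\kappa$ nor the truth of a statement at any $\lambda<\kappa$.

We use the usual coding facts for statements, which hold uniformly at all inaccessibles. Finitely many predicates can be coded by one. The $\Sigma^1_2$ formulas are closed under conjunction, first-order quantifiers and second-order existential quantifiers. Finally, there is a universal $\Sigma^1_2$ sentence $\upsilon$: by putting a Gödel number into the predicate, every statement can be written as $(\upsilon,A)$.

### Definition of the null sets

Fix $P$ and $\langle X_p:p\in P\rangle$ as in Theorem 1. The following notions are defined by recursion on $q\in P$, simultaneously in $V$ and in all its extensions by short club iterations.

**Definition.**

- A *$q$-iteration* is a short club iteration, possibly empty, in which each $\dot T_i$ is forced by $R_i$ to be $p$-null for all $p<_Pq$. A *$q$-extension* is a generic extension by a $q$-iteration.
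- A statement is *$q$-stable* if it holds at $\kappa$ in every $q$-extension. It is *$q$-valid* if some condition of some $q$-iteration forces it to be $q$-stable.
- A set $S\subseteq\kappa$ is *$q$-null* if some $q$-valid statement fails at every $\lambda\in S\cap X_q$. Otherwise $S$ is *$q$-positive*.

Formally, the recursion defines in $V$ the set of triples $(R,s,\dot S)\in H_{\kappa^+}$ such that $R$ is short and $s$ forces $\dot S$ to be $q$-null. By 2.1(c), quantifiers over further extensions become quantifiers over longer iterations. By induction on $q$, the notions depend only on the model, not on the iteration that produced it.

Three facts follow directly from the definition.

**(F1)** If $p<_Pq$, every $q$-iteration is a $p$-iteration. By 2.1(c), final segments of $q$-iterations are $q$-iterations, and a $q$-extension of a $q$-extension is a $q$-extension. So $q$-stable statements stay $q$-stable in $q$-extensions.

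**(F2)** If $S\cap X_q$ is disjoint from a club $C$, then $S$ is $q$-null, as witnessed by the statement "$C$ is unbounded". In particular, subsets of $X_p$ are $q$-null for all $q\ne p$.

**(F3)** In $V$, the set $X_q$ is $q$-positive, because it is rich.

In the next two lemmas, $M$ is any extension of $V$ by a short club iteration.

**Lemma 2.2.** *The following hold in $M$ for every $q\in P$.*

(a) *If $R$ and $R'$ are $q$-iterations, then $R'$ is still a $q$-iteration after forcing with $R$.*

(b) *A $q$-valid statement remains $q$-valid in every $q$-extension. Hence a $q$-null set remains $q$-null.*

(c) *Given at most $\kappa$ statements that are $q$-valid, there is a $q$-extension in which all of them are $q$-stable.*

*Proof.* We prove (a) and (b) by induction on $q$, for all $M$ at once.

(a) Let $H\times H'$ be generic for $R\times R'$. Let $T'_i$ be a set killed by $R'$, and let $p<_Pq$. Then $T'_i$ is $p$-null in $M[H'_i]$. Both $R$ and $R'_i$ are $p$-iterations, so by (a) for $p$, $R$ is a $p$-iteration in $M[H'_i]$. By (b) for $p$, the set $T'_i$ is $p$-null in $M[H'_i][H]=M[H][H'_i]$, as required.

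(b) Let $M[H]$ be a $q$-extension. Suppose that a condition $s'$ of a $q$-iteration $R'\in M$ forces $\sigma$ to be $q$-stable. Take $H'\ni s'$ generic over $M[H]$. By (a), $M[H][H']$ is a $q$-extension of $M[H']$, so $\sigma$ is $q$-stable there. By (a) again, it is a $q$-extension of $M[H]$. So $\sigma$ is $q$-valid in $M[H]$.

(c) By (a) and induction along the factors, a ${<}\kappa$-support product of at most $\kappa$ many $q$-iterations is a $q$-iteration. For each given $\sigma$, choose a $q$-iteration $R^\sigma$ and $s^\sigma\in R^\sigma$ forcing $\sigma$ to be $q$-stable. Force with the product of $\kappa$ copies of each $R^\sigma$. By density, $s^\sigma$ belongs to the generic filter of some copy, so $\sigma$ is $q$-stable in the extension by that copy. The remaining factors form a $q$-iteration over that extension, by (a). So $\sigma$ stays $q$-stable. ∎

The next lemma is the main step. Its idea is that the existence of a filter yielding a master condition is itself a valid statement.

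**Lemma 2.3.** *In $M$, let $R$ be a $q$-iteration in which each $\dot T_i$ is also forced to be $q$-null. If $S$ is $q$-positive, then $R$ forces that $S\cap X_q$ is stationary.*

*Proof.* Take $I\subseteq\kappa$. Let $s_0\in R$ and let $\dot C$ name a club. For each $i\in I$, choose an $R_i$-name $\dot A_i$ such that $R_i$ forces

$$(\upsilon,\dot A_i)\text{ is $q$-valid and fails at every point of }\dot T_i\cap X_q.\tag{$*$}$$

Let $\tau$ say that there is a directed set $h\subseteq R$ containing $s_0$ such that:

1. for every ordinal $\xi$, some $s\in h$ forces a specific ordinal above $\xi$ into $\dot C$;
2. for every $i\in I$, every ordinal $\xi$ and every set $x$, there is $s\in h$ such that $\max s(i)>\xi$ and $s|i$ decides "$x\in\dot A_i$";
3. for every $i\in I$, $\upsilon$ is true of $A_i^h=\{x:\exists s\in h\ (s|i\Vdash x\in\dot A_i)\}$.

Here $\{s_0\}$, $I$, the ordered set $R$ and the forcing relations mentioned are fixed predicates on $V_\kappa$, computed in $M$. Thus $\tau$ is a statement.

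We check that $\tau$ is $q$-valid. Let $H\ni s_0$ be $R$-generic. Then $A^H_i$ is the value of $\dot A_i$. The statement $(\upsilon,A^H_i)$ is $q$-valid in $M[H_i]$, and hence in $M[H]$ by 2.2(b). By 2.2(c), all these statements are $q$-stable in some $q$-extension of $M[H]$. In that model $\tau$ is $q$-stable, with $h=H$ as a witness.

Since $S$ is $q$-positive, $\tau$ holds at some $\lambda\in S\cap X_q$. Let $h\subseteq R\cap V_\lambda$ be a witness, and compute the sets $A_i^h$ in $V_\lambda$. For $i\in I\cap\lambda$ put

$$m(i)=\{\lambda\}\cup\bigcup\{s(i):s\in h,\ i\in\operatorname{dom}s\}.$$

By directedness and clause 2, $m(i)$ is closed and end-extends each of these $s(i)$.

We show by induction along $\prec$ that $m$ is a condition. Suppose that $i\in I\cap\lambda$ and that $m|i$ is a condition. It extends $s|i$ for all $s\in h$, so it forces $m(i)\cap\lambda$ to be disjoint from $\dot T_i$. By clause 2 it forces $\dot A_i\cap V_\lambda=A_i^h$. By clause 3 it therefore forces that $(\upsilon,\dot A_i)$ holds at $\lambda$. As $\lambda\in X_q$, $(*)$ gives $m|i\Vdash\lambda\notin\dot T_i$. This completes the induction.

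Now $m$ extends every member of $h$. So $m\le s_0$, and $m\Vdash\lambda\in\dot C$ by clause 1. ∎

### Stationary sets in the final model

We define a club iteration $Q$ of length $\kappa^+$. Write $M_\alpha$ for the extension by its first $\alpha$ steps, and $M_\infty$ for the full extension. By 2.1(b), every subset of $\kappa$ in $M_\infty$ lies in some $M_\alpha$ with $\alpha<\kappa^+$.

Since $2^\kappa=\kappa^+$, the usual bookkeeping presents at stage $\alpha$ a set $S_\alpha\subseteq\mathrm{In}$ in $M_\alpha$, so that each subset of $\mathrm{In}$ in $M_\infty$ is presented cofinally often. Put

$$T_\alpha=\begin{cases}S_\alpha&\text{if, in $M_\alpha$, $S_\alpha$ is $q$-null for all }q\in P,\\ \emptyset&\text{otherwise.}\end{cases}$$

For $\alpha\le\beta<\kappa^+$, the iteration from $M_\alpha$ to $M_\beta$ satisfies the hypothesis of 2.3 for every $q$.

**Lemma 2.4.** *Let $\alpha<\kappa^+$, and let $S\subseteq\mathrm{In}$ belong to $M_\alpha$.*

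(a) *If $S$ is $q$-null in $M_\alpha$ for all $q$, then $S$ is nonstationary in $M_\infty$.*

(b) *$S\cap X_q$ is stationary in $M_\infty$ if and only if $S$ is $q$-positive in $M_\alpha$.*

(c) *If $\sigma$ is $q$-valid in $M_\alpha$, then the set of $\lambda\in X_q$ at which $\sigma$ fails is nonstationary in $M_\infty$.*

*Proof.* (a) By 2.2(b), $S$ stays $q$-null for all $q$ until it is next presented. It is then killed.

(b) If $S$ is $q$-positive, then by 2.3 the set $S\cap X_q$ is stationary in every later $M_\beta$, and hence in $M_\infty$. If $S$ is $q$-null, then by (F2) the set $S\cap X_q$ is $p$-null for all $p$, and (a) applies.

(c) This set is $q$-null by definition, so (b) applies. ∎

*Proof of Theorem 1.* The strong limit cardinals form a club in every inaccessible $\lambda\le\kappa$. So in parts 1 and 2 it suffices to consider sets $S\subseteq\mathrm{In}$. Given $S\in M_\infty$, fix $\alpha<\kappa^+$ with $S\in M_\alpha$.

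*Part 1.* Each $X_q$ is stationary by (F3) and 2.4(b). If $S$ is stationary, then by 2.4(a) it is $q$-positive in $M_\alpha$ for some $q$. So $S\cap X_q$ is stationary by 2.4(b).

*Part 2.* Suppose that $S\cap X_p$ is stationary for some $p<_Pq$. Then $S$ is $p$-positive in $M_\alpha$. Every $q$-iteration satisfies the hypothesis of 2.3 for $p$, so the statement "$S$ is stationary" is $q$-stable in $M_\alpha$. By 2.4(c), $S<X_q$.

Otherwise $S$ is $p$-null in $M_\alpha$ for all $p<_Pq$. The one-step iteration killing $S$ is then a $q$-iteration, so the statement "$S$ is nonstationary" is $q$-valid in $M_\alpha$. By 2.4(c), $\mathrm{Tr}(S)\cap X_q$ is nonstationary.

*Part 3.* If $S\subseteq\mathrm{Sing}$ is stationary, then by 2.1(d) the statement "$S$ is stationary" is $q$-stable in $M_\alpha$ for all $q$. So $\mathrm{In}\setminus\mathrm{Tr}(S)$ is $q$-null for all $q$, and 2.4(a) applies.

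Finally, let $S\subseteq X_p$ and $T\subseteq X_q$ be stationary. Then $S\cap X_r$ is stationary only for $r=p$. By part 2, $S<T$ if and only if $p<_Pq$. ∎

## 3. Rich sets

Assume GCH and let $\kappa$ be weakly compact. We use the following standard consequence of weak compactness (see [C10, §16]). Every element of $H_{\kappa^+}$ belongs to a transitive $N\prec H_{\kappa^+}$ of size $\kappa$, with $V_\kappa\in N$, for which there is an elementary embedding $j:N\to N'$ with $N'$ transitive and critical point $\kappa$.

Let $\mathbb P$ be the Easton support iteration of length $\kappa$ that acts only at Mahlo cardinals $\lambda$, as follows. In $V[G_\lambda]$, consider all pairs $(a,R)$ where $a\subseteq\lambda$ and $R\subseteq V_\lambda$ is a short club iteration, defined with $\lambda$ in place of $\kappa$. Stage $\lambda$ is the disjoint union of one copy of $R$ for each such pair, with a new greatest element added. Thus the generic filter selects a pair $(a_\lambda,R^\lambda)$ and then forces with $R^\lambda$.

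The standard analysis of Easton iterations [C10, §7] gives the following, where $\mathbb P_\mu=\mathbb P$ for $\mu\ge\kappa$.

- If $\lambda\le\kappa$ is Mahlo, then $\mathbb P_\lambda\subseteq V_\lambda$ is $\lambda$-c.c. So $\lambda$ is inaccessible in $V[G_\lambda]$.
- If $\mu$ is regular, then $\mathbb P_\mu$ has a dense subset of size at most $\mu$.
- If $\mu$ is regular, the stages above $\mu$ add no $\mu$-sequences of ordinals. This uses the dense closed sets of 2.1(a).

**Lemma 3.1.** *$\mathbb P$ preserves cofinalities and GCH.*

*Proof.* Let $\mu$ be regular in $V$. All $\mu$-sequences of ordinals in $V[G]$ lie in $V[G_{\mu+1}]$. This model is reached by at most two forcings of size at most $\mu$, namely $\mathbb P_\mu$ and $R^\mu$. So cofinalities greater than $\mu$ stay greater than $\mu$. Counting names, $\nu^\mu\le\nu^+$ holds in $V[G]$ for all cardinals $\nu\ge\mu$.

As $\mu$ was arbitrary, all cofinalities are preserved and GCH holds at regular cardinals. A singular cardinal $\nu$ is then a strong limit, so $2^\nu=\nu^{\operatorname{cf}\nu}=\nu^+$. ∎

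**Lemma 3.2.** *For every $a\subseteq\kappa$ in $V$, the set*

$$Y_a=\{\lambda<\kappa:\lambda\text{ is Mahlo in }V\text{ and }a_\lambda=a\cap\lambda\}$$

*is rich in $V[G]$.*

*Proof.* Let $\sigma=(\varphi,A)$ be a statement in $V[G]$. Suppose it holds at $\kappa$ in $V[G][H]$, where $H$ is generic for a short club iteration $R$. Write $\varphi$ as $\exists B\,\pi(B)$ with $\pi$ a $\Pi^1_1$ formula, and fix a witness $B\in V[G][H]$.

In $V$, choose $j:N\to N'$ as above so that $N$ contains $a$ and names for $A$, $B$, $R$ and the data defining $R$. These can all be coded by subsets $x$ of $V_\kappa$. Since $x=j(x)\cap V_\kappa$, they belong to $N'$ as well.

In $N'$, the cardinal $\kappa$ is Mahlo and $j(\mathbb P)$ begins with $\mathbb P$. In $N'[G]$, the pair $(a,R)$ is one of the options at stage $\kappa$. Select it, use $H$ at that stage, and let $K$ be generic over $V[G][H]$ for the rest of $j(\mathbb P)$. As $j$ fixes each condition of $\mathbb P$, it extends to

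$$j:N[G]\to N^*=N'[G][H][K].$$

The stages above $\kappa$ add no $\kappa$-sequences of ordinals. So $N^*$ has the same $V_\kappa$ as $V[G]$, and each subset of it in $N^*$ lies in $N'[G][H]\subseteq V[G][H]$. Since $B\in N^*$ and $\pi$ is $\Pi^1_1$, the statement $\sigma$ holds at $\kappa$ in $N^*$.

Moreover, $j(A)\cap V_\kappa^{V[G]}=A$. Also $\kappa\in j(Y_a)$, because the set selected at stage $\kappa$ is $a=j(a)\cap\kappa$. By elementarity, $N[G]$ satisfies that $\sigma$ holds at some $\lambda\in Y_a$. This is true in $V[G]$, since $N[G]$ contains $V_\kappa^{V[G]}$. ∎

*Proof of Theorem 2.* If $a\ne b$, then $Y_a\cap Y_b$ is bounded by any ordinal at which $a$ and $b$ differ. Now apply 3.1 and 3.2. ∎

*Proof of the Corollary.* In $V[G]$, assign distinct sets $Y_a$ to the elements of $P$ and apply Theorem 1. The iteration $Q$ has size $\kappa^+$, is $\kappa^+$-c.c., and adds no sequences of ordinals of length ${<}\kappa$. So it too preserves cofinalities and GCH. If $P$ is empty, simply kill $\mathrm{In}$. ∎

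**Remark.** Suppose that $P$ is realized at $\kappa$ and $p<_Pq$. Then any two stationary subsets of $X_p$ reflect at a common point. So $\square(\kappa)$ fails [HLH17, Theorem 2.1], and $\kappa$ is weakly compact in $L$ [T87]. The hypothesis of the Corollary is therefore optimal in consistency strength whenever $P$ is not an antichain.

**Remark.** For well-ordered $P$, Theorem 1 gives Full Reflection at $\kappa$. Theorem A of [JS93] derives $\Pi^1_n$-indescribability in $L$ from Full Reflection and an $n$-Mahlo cardinal, and its wording may suggest that Full Reflection is needed only at $\kappa$. However, the proof of Lemma 2.1 there applies the induction hypothesis, and with it Full Reflection, at cardinals $\lambda<\kappa$. So there is no conflict. Our construction, applied to the least weakly compact cardinal of $L$, shows that this use of smaller cardinals cannot be avoided for $n\ge2$.
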